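# Exact limits on valence band re-ordering and excitonic binding energies from the magneto-photoluminescence of GaN/AlGaN quantum wells

Claude

*Autonomous unpublished manuscript*

## Abstract

An enhanced g-factor in GaN/AlGaN quantum wells has been attributed to a re-ordered valence band, and the diamagnetic shift has been converted into binding energies by hydrogenic scaling. We replace both steps by inequalities valid for any well profile and polarisation field. In the quasi-cubic band-edge description, a re-ordered ground state must be at least two thirds $p_z$-like, and no ground state can have a g-factor between the bulk value and 8/3. Some measured values lie in this gap. Once band mixing is included, a normally ordered well can have an excitonic g-factor of 3.0, so the enhancement does not establish re-ordering.

We also find the exact range of the diamagnetic shift at a given binding energy for single-subband excitons, at every magnetic field, and derive closed-form bounds on the binding energy. For a 10 Å well with a reported value of 36.5 meV they give 45–57 meV, if the mean electron–hole distance along the growth axis is below 2 nm. The lower limit becomes 40 meV with the largest allowance for finite-field effects.

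## I. Introduction

The luminescence of a quantum well in a magnetic field supplies two numbers, a g-factor and a diamagnetic coefficient $\gamma_2$. Shields, Nicholas, Grandjean and Massies [1] measured both for GaN/AlGaN wells up to 55 T. They found g-factors from 1.8 to 3.4, whereas the A exciton of bulk GaN does not split [2]. They concluded that in narrow wells a $\Gamma_7$ hole state has replaced $\Gamma_9$ as the ground state. They also obtained binding energies by treating the exciton as a rescaled three-dimensional hydrogen atom.

Related work on both questions has relied on specific structures. Confinement is known to renormalise hole g-factors in cubic wells [3]. Durnev [4] treated finite barriers, the divergence at a level crossing, and excitonic corrections. Excitons in GaN/AlGaN wells have been calculated variationally [5] and numerically in a six-band model [6]. The link between $\gamma_2$ and the binding energy has been studied for model confinements [7] and, in monolayers, for an assumed Rytova–Keldysh interaction [8,9]. Gerlach et al. [10] bounded the binding energy of a rectangular well in terms of its structural parameters.

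In nitride wells the offsets and internal fields are poorly known. We therefore ask what the two measured numbers imply when the profile is left arbitrary. To our knowledge, the re-ordering threshold and the optimal limits on the diamagnetic shift given below are new.

## II. Model

For the valence band we use the axial six-band Hamiltonian [11], written for hole energies with $\hbar^2/2m_0=1$:

$$H=H_0-\Delta_2L_z\sigma_z-\Delta_3(L_x\sigma_x+L_y\sigma_y).\tag{1}$$

The spin–orbit energies $\Delta_2,\Delta_3>0$ and the $A_i$ are taken as uniform. Exchange and $k$-linear terms are omitted. In the orbital basis $L_z=\pm1,0$, the spin-independent part $H_0$ has diagonal elements $h_1-(A_2+A_4)k_\perp^2$ and $h_0-A_2k_\perp^2$, where

$$h_j=\alpha_jk_z^2+U_j(z),\qquad \alpha_1=-(A_1+A_3),\qquad \alpha_0=-A_1 .$$

The mixing elements are $\langle-1|H_0|1\rangle=A_5k_+^2$ and $\langle0|H_0|\pm1\rangle=\pm A_6k_zk_\pm$. The potentials $U_j$ contain the offsets, strain, crystal field and polarisation field. For an exciton, $H_0$ also contains the electron and the Coulomb attraction.

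$H_0$ conserves the sum $J$ of the Bloch and envelope angular momenta. The $\Gamma_9$ and $\Gamma_7$ states have $J+\sigma_z/2=\pm3/2$ and $\pm1/2$ respectively. By the *band-edge description* we mean the one behind the assignment in Ref. 1, in which the exciton inherits the Zeeman energies of the zone-centre states and $A_5$, $A_6$ play no explicit part.

For the diamagnetic shift we follow Ref. 1 in using one hole band, a fixed in-plane reduced mass $\mu$ and a uniform dielectric constant. In units of the bulk Rydberg $R$ and Bohr radius $a$,

$$H_X=-\nabla_\rho^2+H_z-\frac2r+\lambda\rho^2,\qquad \lambda=\Big(\frac{\hbar eB}{4\mu R}\Big)^2 .\tag{2}$$

Here $r^2=\rho^2+z^2$ and $z=z_e-z_h$. The operator $H_z\ge0$ describes the confinement of both carriers, measured from the lowest subbands. The 1s energy is $E=-E_b+\delta(\lambda)$, and the measured quantity is

$$x=\delta(\lambda)/\lambda ,$$

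which tends to $\langle\rho^2\rangle$ at low field.

In the *single-subband model* the envelopes along $z$ are frozen, and the in-plane potential becomes

$$V(\rho)=-2\int_0^\infty\frac{dF(z)}{\sqrt{\rho^2+z^2}},\tag{3}$$

where $F(z)$ is the probability that $|z_e-z_h|\le z$. We write $D=\langle|z_e-z_h|\rangle$.

## III. Results

**(A) Threshold for re-ordering.** Write a normalised $\Gamma_7$ eigenstate of Eq. (1) as $\Phi_1\!\downarrow+\,\Phi_0\!\uparrow$, where $\Phi_J$ has angular momentum $J$. Put $P=\|\Phi_0\|^2$ and $\ell=\langle\Phi_1|L_z|\Phi_1\rangle/\|\Phi_1\|^2$. If this state lies at or below every $\Gamma_9$ state and $\ell>0$, then

$$P\ge\frac{2\ell^2\Delta_2^2}{2\ell^2\Delta_2^2+\Delta_3^2}.\tag{4}$$

This holds for subbands and for excitons, to all orders in the band mixing. In the band-edge description $\ell=1$ and $P$ is the $p_z$ weight. With $\Delta_2=\Delta_3$ and spin g-factors of 2, a re-ordered ground state then has

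$$P\ge\tfrac23,\qquad g\ge\tfrac83 ,\tag{5}$$

given that the bulk A exciton has $g=0$. Both constants are optimal.

**(B) Enhancement without re-ordering.** In a thin well with inverted barriers, for as long as $\Gamma_9$ remains the ground subband, its g-factor exceeds that of the free bulk hole by at least

$$2A_6^2/(\sqrt{\alpha_0}+\sqrt{\alpha_1})^2 .\tag{6}$$

This is 4.1 for the GaN parameters of Ref. 12 and 2.0 for those of Ref. 13. With the usual approximation for the remote bands, there are normally ordered polar wells whose excitonic g-factor tends, in the narrow-well limit, to

$$g=2\,[1-(A_2+A_4-A_5)].\tag{7}$$

This is 3.0 and 3.06 for the same two parameter sets.

**(C) Range of the diamagnetic shift.** In the single-subband model, for every well and at every field,

$$\delta_{\rm H}(\lambda)\le\delta(\lambda)\le\delta_{\rm bil}(\lambda).\tag{8}$$

The left side belongs to a two-dimensional hydrogen atom and the right side to an electron and a hole on two parallel sheets. The charge of the first and the spacing of the second are chosen to give the same $E_b$ as the well.

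For a symmetric well with log-concave envelopes, such as a square well, $\delta_{\rm H}$ can be replaced by the larger shift of the Rytova–Keldysh exciton with the same $E_b$. All three limits are optimal.

**(D) Bounds on the binding energy.** For the full Hamiltonian (2), with all subbands included and $x$ measured at any field,

$$E_b\le\frac{1+\sqrt{1+30x}}{3x}.\tag{9}$$

In the single-subband model at low field,

$$E_b\ge\frac{3}{2x}.\tag{10}$$

In that model at any field, provided $D\le1.58$,

$$E_b\ge f(x)-\frac{31}{18}\,\delta,\qquad f(x)=\frac{2/3-0.42D}{x}+\frac53\sqrt{\frac{2}{3x}} .\tag{11}$$

All three become equalities for the ideal two-dimensional exciton at low field, where $x=3/8$, $D=0$ and $E_b=4$.

## IV. Discussion

### A. Zeeman splitting

We first derive (A). The spin-down component of the eigenvalue equation is

$$(H_0+\Delta_2L_z-E)\Phi_1=\Delta_3L_+\Phi_0 .$$

Reversing the spin gives $\Phi_1\!\uparrow$, which is a trial state of $\Gamma_9$ symmetry. No $\Gamma_9$ state lies below $E$, so

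$$\langle\Phi_1|H_0-\Delta_2L_z-E|\Phi_1\rangle\ge0 .$$

We project the first equation on $\Phi_1$, subtract the second, and use $\|L_+\|=\sqrt2$:

$$2\Delta_2\ell\,\|\Phi_1\|^2\le\Delta_3\langle\Phi_1|L_+\Phi_0\rangle\le\sqrt2\,\Delta_3\|\Phi_1\|\,\|\Phi_0\| .$$

Since $\|\Phi_1\|^2=1-P$, this is Eq. (4). Equality holds in a bulk crystal strained to the point where $\Gamma_7$ meets $\Gamma_9$.

Define $g=(E_{\sigma+}-E_{\sigma-})/\mu_BB$. In the band-edge description the Zeeman energy is $\mu_BB\sigma_z$ for a conduction electron and $\mu_BB(\sigma_z+g_LL_z)$ for a valence electron. The $\sigma^-$ transition from $|1,\uparrow\rangle$ conserves spin and shifts by $-g_L\mu_BB$, so $g_9=2g_L$. The $\sigma^-$ transition from the $\Gamma_7$ state ends in a spin-down conduction state and shifts by $-\mu_BB[1+(2P-1)+(1-P)g_L]$. Hence

$$g_7=4P+(1-P)\,g_9 .\tag{12}$$

Setting $g_9=0$ gives Eq. (5).

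The value $g_7=2$, used as the dividing line in Ref. 1, marks the anti-crossing of the two $\Gamma_7$ bands, where $P=1/2$. At that point $\Gamma_9$ is still the ground state. The ground-state g-factor stays at zero until re-ordering occurs and then jumps to at least 8/3, whatever the offsets and fields.

Three of the eight values in Ref. 1 lie inside this gap: 1.8(4), 2.0(2) and 2.5(2). The first two do so by more than two and three standard deviations. An electron g-factor of 1.95 lowers the threshold only to 2.60, and lowering it to 2.0 would need $\Delta_3=\sqrt2\Delta_2$. Unless these lines are unresolved mixtures of two excitons, the band-edge description cannot account for them. The natural assumption to abandon is that $g_9$ keeps its bulk value.

We next derive (B). Let $\psi(z)$ be the $\Gamma_9$ envelope and $E_9$ its energy. To first order in $k_\perp$ it couples only to the $p_z$ state of the same spin. Eliminating that state adds $-\Lambda k_-k_+$ to the energy, where

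$$\Lambda=A_6^2\langle\psi'|\mathcal R^{-1}|\psi'\rangle,\qquad \mathcal R=h_0-E_9-2\Delta_3^2(h_1+\Delta_2-E_9)^{-1}.\tag{13}$$

The operator $\mathcal R$ is the Schur complement of the $\Gamma_7$ block, so it is positive exactly when $\Gamma_9$ is the ground subband.

In a field, $k_\mp k_\pm=k_\perp^2\pm\mu_BB$. The $\sigma^-$ line is therefore lowered by $\Lambda\mu_BB$ and the $\sigma^+$ line is raised equally, giving

$$g_9=g_f+2\Lambda ,\tag{14}$$

where $g_f$ is the value for a free bulk hole. Equations (13) and (14) are the wurtzite form of the known cubic result [3,4]. Dropping the spin–orbit term in $\mathcal R$ can only reduce $\Lambda$, and we drop it from here on.

A thin polar well can be represented by a contact attraction of strength $w$ for both bands, between barriers $i=1,2$ of unequal height. Then

$$\psi=Ne^{-\kappa_i|z|},\qquad N^2=\frac{2\kappa_1\kappa_2}{\kappa_1+\kappa_2},\qquad w=\alpha_1(\kappa_1+\kappa_2).$$

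Let $\eta=U_1-\Delta_2-U_0$ in the barriers, so that $\eta\ge0$ means inverted barriers. Define $q_i$ by $\alpha_0q_i^2=\alpha_1\kappa_i^2-\eta$.

The solution of $\mathcal R\chi=\psi'$ has two parts, which are orthogonal with respect to $\mathcal R$. One vanishes at $z=0$ and equals $\pm\kappa_iN(e^{-\kappa_i|z|}-e^{-q_i|z|})/[\alpha_0(q_i^2-\kappa_i^2)]$ on the two sides. The other is a multiple of $e^{-q_i|z|}$. Their contributions give

$$\frac{\Lambda}{A_6^2N^2}=\sum_{i=1,2}\frac{\kappa_i}{2\alpha_0(\kappa_i+q_i)^2}+\frac{\left[\dfrac{\kappa_1}{\kappa_1+q_1}-\dfrac{\kappa_2}{\kappa_2+q_2}\right]^2}{\alpha_0(q_1+q_2)-w}.\tag{15}$$

At $\eta=0$ the second term vanishes and $\Lambda=A_6^2/(\sqrt{\alpha_0}+\sqrt{\alpha_1})^2$. Raising $\eta$ lowers $\mathcal R$ and so raises $\Lambda$. This proves Eq. (6). The numerical values follow from:

- Ref. 12: $A_1,\dots,A_6=-7.21,\,-0.44,\,6.68,\,-3.46,\,-3.40,\,-4.90$;
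- Ref. 13: $A_1,\dots,A_6=-5.947,\,-0.528,\,5.414,\,-2.512,\,-2.510,\,-3.202$.

For an exciton, Eq. (14) is in general modified by the internal motion, but there is a case in which it is not. Choose $0<\alpha_0(\kappa_2-\kappa_1)<\alpha_1(\kappa_1+\kappa_2)$. The last denominator in Eq. (15) is positive at $\eta=0$ and negative at $\eta=\alpha_1\kappa_1^2$. Its zero is the re-ordering point. The numerator does not vanish there, since $q_1/\kappa_1<q_2/\kappa_2$.

Thus $\Lambda$ rises continuously to infinity before re-ordering. It starts below $|A_5|$ for both parameter sets, so some normally ordered well has $\Lambda=|A_5|$.

Now narrow this well by $\kappa_i\to t\kappa_i$ and $\eta\to t^2\eta$. The value of $\Lambda$ is unchanged, while the distance to the $p_z$ states grows as $t^2$. For large $t$ both the spin–orbit and Coulomb energies become negligible in $\mathcal R$, and the $p_z$ states can be eliminated from the exciton problem as above.

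The coupling between $L_z=1$ and $L_z=-1$ then becomes $(A_5+\Lambda)k_+^2$, which is zero for this well. The $\Gamma_9$ exciton is a one-band exciton, and its g-factor is $g_f+2|A_5|$.

To find $g_f$ we retain the remote bands of $\Gamma_1$ and $\Gamma_6$ symmetry and neglect those of $\Gamma_2$ symmetry. This parallels the usual approximation that expresses Luttinger's magnetic constant through the mass parameters. The in-plane kinetic energy of the envelopes $v_{\pm1}$ is then

$$-\sum_\pm\langle v_{\pm1}|k_\perp^2|v_{\pm1}\rangle+c_1\|k_+v_1-k_-v_{-1}\|^2+c_6\big(\|k_-v_1\|^2+\|k_+v_{-1}\|^2\big).$$

Comparison with Section II gives $A_5=-c_1$ and $-(A_2+A_4)=c_1+c_6-1$. The terms linear in $B$ give $g_f=2(c_6-c_1)$. Therefore $g_f+2|A_5|=2c_6$, which is Eq. (7).

This well is a counterexample to the inference from $g\approx3$ to re-ordering. It is not a model of the samples in Ref. 1, whose excitonic g-factors we have not calculated.

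Result (A) does provide a direct test of those samples. In the band-edge description a re-ordered ground state has at least twice as much $p_z$ as in-plane character, which would show in the polarisation of edge emission. Its hole spin also contributes $2P\ge4/3$ to the g-factor for an in-plane field, whereas that g-factor vanishes by symmetry for $\Gamma_9$.

## V. Diamagnetic shift

Result (C) follows from a comparison principle. Wronskian arguments for crossing potentials have long been used to order energy levels [14]. Here the energies are held equal and the magnetic responses are ordered.

*Let $F_1$ and $F_2$ in Eq. (3) give the same binding energy. Suppose that $F_1\ge F_2$ for $z<z_0$ and $F_1\le F_2$ for $z>z_0$. Then $\delta_1(\lambda)\le\delta_2(\lambda)$ for all $\lambda$.* The total weight of either distribution may be less than one.

To prove this, we integrate by parts:

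$$(\rho^2+z_0^2)^{3/2}(V_2-V_1)=2\int_0^\infty(F_1-F_2)\,z\left(\frac{\rho^2+z_0^2}{\rho^2+z^2}\right)^{3/2}dz .$$

The ratio in the integrand decreases with $\rho$ for $z<z_0$ and increases for $z>z_0$. The integral is therefore nonincreasing in $\rho$. So $V_2-V_1$ changes sign at most once, from positive to negative.

Let $\varphi_i>0$ be the zero-field ground states and put $y_i=-\varphi_i'/\varphi_i$. Because their energies are equal,

$$\rho\varphi_1\varphi_2(y_1-y_2)=\int_0^\rho(V_2-V_1)\varphi_1\varphi_2\,\rho\,d\rho .$$

The right side first rises, then falls, and vanishes at infinity. Hence $y_1\ge y_2$ everywhere.

In a field, write the ground state of the second problem as $\varphi_2G$ with $G>0$. It satisfies

$$(\rho\varphi_2^2G')'=\rho\varphi_2^2(\lambda\rho^2-\delta_2)G .$$

The right side is first negative and then positive, and $\rho\varphi_2^2G'$ vanishes at both ends. So $G'\le0$. The Hamiltonian $H_1$ of the first problem now gives

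$$(H_1+E_b)\,\varphi_1G=\varphi_1\big[\delta_2G+2(y_1-y_2)G'\big]\le\delta_2\,\varphi_1G .$$

Using $\varphi_1G$ as a trial function yields $\delta_1\le\delta_2$.

We apply the principle three times. In each case the binding energy of the comparison model varies continuously between 0 and 4, so it can be matched to that of the well.

1. Take $F_2$ to be a unit step at $z=d$. Any $F$ crosses it in the required direction. This gives the upper limit in Eq. (8), which is approached by two thin layers.

2. Take $F_1$ to be a constant $p$, so that $V_1=-2p/\rho$. Any $F$ again crosses it in the required direction. This gives the lower limit, which is approached by moving a fraction $1-p$ of one carrier to a remote layer. Here $\varphi_1=e^{-\sqrt{E_b}\rho}$ and $\langle\rho^2\rangle=3/(2E_b)$, which proves Eq. (10).

3. Take $F_1=1-e^{-z/r_0}$, for which Eq. (3) is the Rytova–Keldysh potential [8]. Convolutions and tail integrals of log-concave functions are log-concave [15], so $1-F$ is log-concave for a symmetric well with log-concave envelopes. Then $\ln(1-F)+z/r_0$ is concave and zero at $z=0$, which gives the required single crossing. The limit is approached by an exponential electron envelope around a thin hole layer.

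Since the Rytova–Keldysh potential is itself of the form (3), Eq. (8) also covers the monolayer excitons of Ref. 9.

For result (D) we extend Kramers' moment relation for hydrogen to Eq. (2). Let $\Psi$ be the real ground state and $W=-2/r+\lambda\rho^2$. Define

$$m_s=\langle\rho^s\rangle,\qquad K_s=\|\rho^{s/2}\partial_\rho\Psi\|^2,\qquad Q_s=\langle\rho^s(H_z+W-E)\rangle .$$

Multiplying the Schrödinger equation by $\rho^s\Psi$, and separately by $\rho^{s+1}\partial_\rho\Psi$, and integrating by parts gives

$$K_s+Q_s=\tfrac12s^2m_{s-2},\qquad sK_s=(s+2)Q_s+\langle\rho^{s+1}\partial_\rho W\rangle .\tag{16}$$

For $s=0$ the first right-hand side is zero. Eliminating $K_s$ and writing $u=\rho/r\le1$, we obtain

$$-E\,m_s=\frac{s^3m_{s-2}}{4(s+1)}+2\Big\langle\rho^{s-1}\Big(u-\frac{u^3}{2s+2}\Big)\Big\rangle-\langle\rho^sH_z\rangle-\frac{s+2}{s+1}\lambda m_{s+2}.\tag{17}$$

As a check, take three-dimensional hydrogen with $s=2$ and $\lambda=0$. The equation reads $2=\frac23+\frac{26}{15}-\frac25$.

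For the upper bound set $\lambda=0$. Equation (16) with $s=0$ gives $K_0=\langle u^3/\rho\rangle\le m_{-1}$. Integration by parts and the Schwarz inequality give $m_{-1}\le2\sqrt{K_0}$. Together these imply $m_{-1}\le4$.

Since $H_z\ge0$, Eq. (17) with $s=1$ and $s=2$ gives

$$E_bm_1\le\tfrac18m_{-1}+\tfrac32\le2,\qquad E_bm_2\le\tfrac23+\tfrac53m_1\le\tfrac23+\frac{10}{3E_b}.$$

Solving for $E_b$ gives Eq. (9) with $m_2$ in place of $x$. The variational principle gives $x\le m_2$ at any field, and the right side of Eq. (9) decreases with $x$. This proves Eq. (9).

For the lower bound we use the single-subband model. There Eq. (17) holds without the $H_z$ term, and functions of $z$ are averaged over $F$. Three estimates are needed.

First, $\rho\,(\frac56-u+\frac16u^3)=|z|\,\xi(u)$, where

$$\xi(u)=\tfrac16\,u\,(5-u-u^2)\sqrt{\frac{1-u}{1+u}} .$$

Each factor is log-concave. We have $\xi(\frac12)<0.2045$. The slope of $\ln\xi$ lies between 0 and 0.2 at $u=\frac12$ and is negative at $u=0.6$. Hence $\xi<0.2045\,e^{0.02}<0.21$.

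Second, the in-plane ground state $\varphi$ is log-concave at every field. We adapt an argument of Baumgartner, Grosse and Martin [16]. With $W=V+\lambda\rho^2$, the function $\rho^2W'=2\int u^3dF+2\lambda\rho^3$ is nondecreasing. Differentiating the Riccati equation for $y=-\varphi'/\varphi$ gives

$$(\rho\varphi^2y')'=\varphi^2\,(y-\rho^2W')/\rho .$$

Suppose $y'(\rho_0)<0$, and note that $y-\rho^2W'$ decreases wherever $y'<0$.

- If $y-\rho^2W'\le0$ at $\rho_0$, then $\rho\varphi^2y'$ stays below a negative constant for all larger $\rho$. This forces $y\to-\infty$, contradicting the decay of $\varphi$.
- Otherwise the same is true for all smaller $\rho$, and $y$ diverges at the origin. This is impossible for a potential no more singular than $1/\rho$.

Therefore $y'\ge0$.

Third, for a log-concave function $n$ on the half-line, $\int\rho^pn\,d\rho/\Gamma(p+1)$ is log-concave in $p\ge0$ [17]. Taking $n=\varphi^2$ shows that $m_s/\Gamma(s+2)$ is log-concave in $s$. Hence

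$$m_1\ge\sqrt{2m_2/3},\qquad m_4\le\tfrac{10}{3}m_2^2 .$$

Inserting these estimates in Eq. (17) with $s=2$ gives

$$E_b\ge\delta+f(m_2)-\tfrac{40}{9}\lambda m_2 .$$

By the Hellmann–Feynman theorem, $m_2=d\delta/d\lambda$. We average the inequality over the interval $[0,\lambda]$. The mean of $m_2$ is $x$, and $f$ is convex for $D\le1.58$, so the mean of $f$ is at least $f(x)$. The mean of $\lambda m_2$ is $\delta-\bar\delta$, where $\bar\delta$ is the mean of $\delta$. Since $\delta$ is concave, $\bar\delta\ge\delta/2$. Thus

$$E_b\ge f(x)-\tfrac{40}{9}\delta+\tfrac{49}{9}\bar\delta\ge f(x)-\tfrac{31}{18}\delta ,$$

which is Eq. (11).

The single-subband restriction on the lower bounds cannot simply be removed. If the lowest hole subband lies in a remote layer, a compact exciton built on a higher subband can be bound only weakly relative to the true threshold.

In our units the scaling rule of Ref. 1 is $E_b=\sqrt{2/x}$. It is too small by a factor $\sqrt3$ in the two-dimensional limit, and it violates Eq. (10) whenever $x<9/8$. At low field it also falls below Eq. (11) for all $x\le3$ and $D<1.36$, which is 3.9 nm in GaN. For narrow single-subband wells it therefore underestimates the binding energy systematically.

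Table I applies the bounds with the parameters of Ref. 1, $\mu=0.18m_0$ and $\varepsilon_r=9.8$. These give $R=25.5$ meV, $a=2.88$ nm and $x=\gamma_2/(1.014\ \mu\mathrm{eV\,T^{-2}})$.

**Table I.** Binding energies in meV. The columns from Eq. (11) assume $D\le2$, 3 and 4 nm for wells of 4, 8 and 12 monolayers (ML), about 1 nm more than the well width. The other columns need no structural input. For N307, Ref. 1 prints 39.6, but its own formula gives 29.6.

| Sample | ML | $x$ | Ref. 1 | Lower, Eq. (10) | Lower, Eq. (11), low field | Lower, Eq. (11), 55 T | Upper, Eq. (9) |
|---|---|---|---|---|---|---|---|
| N257 | 4 | 0.976 | 36.5 | 39.2 | 44.9 | 39.8 | 56.6 |
| N257 | 8 | 1.282 | 31.5 | 29.8 | 35.2 | 28.4 | 48.3 |
| N257 | 12 | 2.071 | 24.9 | 18.5 | 25.1 | 14.2 | 36.7 |
| N257 | 16 | 2.959 | 21.0 | 12.9 | – | – | 30.1 |
| N298 | 4 | 1.085 | 34.6 | 35.3 | 42.1 | 36.4 | 53.2 |
| N298 | 8 | 0.986 | 36.6 | 38.8 | 40.9 | 35.7 | 56.3 |
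| N298 | 12 | 1.381 | 30.7 | 27.7 | 31.1 | 23.8 | 46.2 |
| N307 | 8 | 1.479 | 29.6 | 25.9 | 32.5 | 24.7 | 44.5 |

Equation (10) and the low-field column treat the fitted $\gamma_2$ as the true low-field coefficient, as Ref. 1 does. On that reading, three reported energies violate Eq. (10), and all seven that can be tested violate Eq. (11), although the 12 ML wells do so only marginally.

The 55 T column assumes only that $\gamma_2B^2$ equals the true shift at some field in the measured range. Both 4 ML energies remain below this weaker bound.

The 7–10% uncertainties in $\gamma_2$ move the reported values and the bounds in the same direction. The table shares the assumption of Ref. 1 that the excitons are free and have the bulk reduced mass. In-plane localisation, or a change of mass through the mixing in Eq. (13), would alter the numbers.

## VI. Conclusions

Re-ordering of the valence band has a sharp signature that does not depend on the well profile. In the quasi-cubic band-edge description the ground state must be at least two thirds $p_z$-like, with a g-factor of at least 8/3. The measured values near 2 are not compatible with that description, and a value near 3 can occur with normal ordering once band mixing is included. The Zeeman data therefore do not establish re-ordering. We have not determined the ordering in the actual samples, which polarised edge emission or an in-plane field could decide.

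At a given binding energy, the diamagnetic shift of any single-subband exciton lies between those of two-dimensional hydrogen and a bilayer, at all fields, and these limits cannot be improved. The closed-form bounds turn a measured shift into an interval for the binding energy. Within the model used to analyse the original data, the 10 Å GaN/AlGaN wells are more strongly bound than was reported.
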